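\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
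\newcommand{\KL}{\operatorname{KL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Fixed-Threshold One-Bit Gaussian Sampling: Concentration in Every Degree and a Transfer Theorem for Covariance Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what is lost when each coordinate of a correlated Gaussian vector is replaced by its comparison with a fixed threshold.
We prove that polynomials of any degree in the resulting bits obey the moment bounds known for independent subgaussian variables.
Dependence enters only through the largest eigenvalue of the correlation matrix, which may be singular.
Degree two is a Hanson--Wright inequality.
McDiarmid's inequality also survives, but Talagrand's convex concentration does not.
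The bounds hold for every Gaussian copula with bounded marginals.
We then show that, on well-conditioned covariance matrices, every estimator that uses $n$ real-valued samples is matched up to constants by an estimator that uses $O(n)$ one-bit samples.
The match holds for the whole distribution of the Frobenius error, at every parameter and in every dimension, with no structural assumption.
Examples show that neither spectral bound can be dropped and that the operator norm cannot replace the Frobenius norm.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 60E15, 62H12; secondary 60G15, 62B15, 62C20.

\section{Introduction and main results}

We study how much of the statistical behavior of a Gaussian vector $X$ remains in its bits $Y_j=\sign(X_j-\lambda)$.
These bits are the output of a bank of plain comparators, with one fixed threshold and no dither.
Two questions underlie covariance estimation from such data.
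Do statistics of the bits concentrate as well as statistics of the Gaussian vector?
Can a guarantee proved at full precision be carried over to the bits without a new analysis of each model?

\citet{CC} made progress on both for Toeplitz matrices observed on a sparse ruler.
They bound the variance of a quadratic form in the centered bits.
They deduce that one bit costs a constant factor near white noise, for balanced rulers and enough samples.
Their inequality controls the second moment in degree two, and their optimality statement concerns one model.

We answer the first question for all moments and all degrees.
We answer the second for all estimators under Frobenius loss, and we show by example where such a general transfer stops.

\subsection{Notation}

The symbol $\norm{\cdot}_2$ stands for the Euclidean norm of a vector and the operator norm of a matrix.
Matrices and tensors carry the entrywise inner product $\ip{\cdot}{\cdot}$ and its norm $\norm{\cdot}_F$.
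Let $\mathcal P_r$ be the set of partitions of $\{1,\ldots,r\}$.
For a tensor $A$ of order $r$ and $\calJ\in\mathcal P_r$, put
\[
\norm{A}_{\calJ}=\sup\Big\{\sum_{i_1,\ldots,i_r}A_{i_1\ldots i_r}\prod_{J\in\calJ}x^J_{(i_s)_{s\in J}}:\ \norm{x^J}_F\le1\text{ for all }J\in\calJ\Big\}.
\]
For $r=2$ these are the Frobenius and operator norms.
The tensor of $r$th derivatives of $f$ is $\nabla^rf$, and $G$ is a standard normal variable.
Positive constants $K,c$ may vary between lines and never depend on the dimension.
The relations $\lesssim$ and $\asymp$ hide such constants.

\subsection{Model and main results}

Let $g\sim N(0,C)$, where $C$ is a correlation matrix with $\norm{C}_2\le\kappa$, and let $v_i=\sign(g_i-\tau_i)$ for arbitrary thresholds $\tau_i$.
Theorem~\ref{thm:poly} shows that every polynomial $f$ of degree at most $k$ satisfies
\begin{equation}\label{eq:intro-poly}
\norm{f(v)-\E f(v)}_{L^p}\le K_k\sum_{r=1}^k\kappa^{r/2}\sum_{\calJ\in\mathcal P_r}p^{|\calJ|/2}\norm{\E\nabla^rf(v)}_{\calJ},\qquad p\ge2 .
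\end{equation}
For $\kappa=1$ this is the bound of \citet{AW} for independent variables.
We assume nothing about the smallest eigenvalue of $C$ or the distance of its entries from $\pm1$.
The sign may be replaced by a bounded monotone quantizer, a uniform quantizer or a Lipschitz map.
In degree two, the centered bits $\bar v=v-\E v$ satisfy
\[
\Prb\{|\bar v^\top A\bar v-\E\bar v^\top A\bar v|\ge t\}\le2\exp\Big(-c\min\Big\{\frac{t^2}{\kappa^2\norm{A}_F^2},\frac{t}{\kappa\norm{A}_2}\Big\}\Big).
\]

The usual route to such inequalities under dependence goes through concentration of Lipschitz, or convex Lipschitz, functions.
Proposition~\ref{prop:obstruction} shows that this route is closed even for $\kappa=3$.
We instead realize a rare event by adding a drift to a Brownian motion, and we track how the drift moves every conditional cumulant of $v$.
For an event of probability $e^{-p}$, the cumulant of order $r$ moves by at most order $\kappa^{r/2}\sqrt p$ in Frobenius norm.
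Products of these displacements produce the partition norms in \eqref{eq:intro-poly}.

The statistical result is Theorem~\ref{thm:transfer}.
Consider covariance matrices $\Sigma\succeq aI$ whose correlation matrix has norm at most $\kappa$ and whose unknown variances lie in a fixed window.
Let $\widehat\Sigma$ be \emph{any} estimator based on $n$ real-valued snapshots.
Then there is an estimator $\widetilde\Sigma$ based on $K(\kappa/a)^2n$ one-bit snapshots such that
\begin{equation}\label{eq:intro-transfer}
\Prb_\Sigma\{\norm{\widetilde\Sigma-\Sigma}_F>K\sqrt\kappa\,t\}\le11\,\Prb_\Sigma\{\norm{\widehat\Sigma-\Sigma}_F>t\}
\qquad\text{for all such }\Sigma\text{ and all }t>0 .
\end{equation}
Here $K$ depends only on the window and on the distance of the correlations from $\pm1$.
The comparison is pointwise in $\Sigma$, so minimax rates, adaptive rates and oracle inequalities in Frobenius loss all pass to the bits.
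It applies equally to Toeplitz, banded, sparse, spiked and graphical models within these spectral bounds, on any fixed set of sensors and for every $n\ge1$.
For singular $\Sigma$, the same theorem shows that quantization is no worse than adding white noise.

\subsection{Relation to existing work}

Two-sided moment bounds for Gaussian chaos are due to \citet{Latala}.
\citet{AW} extended the upper bound to independent subgaussian coordinates and to measures with a log-Sobolev inequality.
We use Lata\l a's theorem, and our final induction on the degree follows Adamczak and Wolff.
The Hanson--Wright inequality holds under independence \citep{RV} and under convex concentration \citep{Adamczak}.
Bits of a general Gaussian vector satisfy none of these hypotheses with dimension-free constants.

For linear $f$, \eqref{eq:intro-poly} follows from the Gaussian H\"older inequality of \citet{CDP}.
\citet{BK} treat signs by splitting off a white component of the Gaussian vector.
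\citet{ZV} use this splitting to prove a bounded-differences inequality for general functions of $g$, and they report independent work of Roth.
The splitting also gives a Hanson--Wright bound through \citet{Adamczak}.
Its constants involve the condition number, so it says nothing about singular matrices.
The closest result without the smallest eigenvalue is the variance bound of \citet[Theorem~4.1]{CC}.
That bound allows any bounded transform, but it needs a zero diagonal and $|C_{ij}|\le1-\eps$ on the support of the form.

One-bit covariance estimation has been analyzed one structure at a time.
Examples are unstructured and masked matrices \citep{DMR}, sparse matrices with dither \citep{CWNW}, and Toeplitz matrices with dither \citep{XY} or without it \citep{CC}.
Those papers give practical estimators and operator-norm bounds, which \eqref{eq:intro-transfer} does not replace.
We know of no earlier comparison for this channel that covers all estimators.

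Several of our tools are classical.
The drift is that of \citet{Follmer}; see \citet{Lehec} for its use in functional inequalities and \citet{FGR} for stochastic calculus with conditional cumulants.
Estimation by tests between balls goes back to \citet{LeCam} and \citet{Birge}, and our choice of scale resembles the rule of \citet{Lepski}.
We build the nets from the estimator to be matched.
We count their points by a change of measure of the kind used in constrained risk inequalities \citep{BL}.

\subsection{Organization of the paper}

Section~\ref{sec:model} defines the two experiments and the transferred estimator.
Section~\ref{sec:obstruction} exhibits the failure of convex concentration.
Section~\ref{sec:concentration} states the concentration theorems and their main ingredient.
Section~\ref{sec:transfer} gives the transfer theorem and the lower bounds that delimit it.
Section~\ref{sec:discussion} lists what remains open.
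Proofs are collected in the supplement.

\section{Statistical model and estimators}\label{sec:model}

\subsection{One-bit and real-valued observations}

Let $\Sigma$ be the $m\times m$ covariance matrix of the coordinates that are read.
The one-bit experiment consists of
\[
Y^{(\ell)}_j=\sign(X_j^{(\ell)}-\lambda),\qquad j\le m,\quad \ell\le N,
\]
where the $X^{(\ell)}\sim N(0,\Sigma)$ are independent.
By scaling and symmetry we take $\lambda\in\{0,1\}$.
Fix $\kappa\ge1$, $\eps\in(0,1)$ and $0<\tau_{\min}\le\tau_{\max}<\infty$.
Let $\calS$ be the set of $\Sigma$ whose correlation matrix $C$ satisfies
\[
\norm{C}_2\le\kappa,\qquad |C_{ij}|\le1-\eps\quad(i\ne j),
\]
and whose variances obey the following rule.
If $\lambda=1$, then $\tau_i=\Sigma_{ii}^{-1/2}\in[\tau_{\min},\tau_{\max}]$ for all $i$.
If $\lambda=0$, the bits carry no scale, and we require $\Sigma_{ii}=1$ and put $\tau_i=0$.
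Constants in the statistical results depend only on $\eps,\tau_{\min},\tau_{\max}$.

The real-valued experiment consists of $n$ independent samples from $N(0,\Sigma+\sigma^2I)$, where $\sigma\ge0$ is known.
We compare the two experiments on
\[
\calS_a=\{\Sigma\in\calS:\ \Sigma+\sigma^2I\succeq aI\},\qquad a>0 .
\]
The choice $\sigma=0$ is full-precision sampling.
The choice $\sigma^2=a$ gives $\calS_a=\calS$, singular matrices included.

\subsection{Pairwise tests}\label{subsec:tests}

Let $\mu(\Sigma)$ be the mean of one bit vector, and let $H(\Sigma)$ be its covariance matrix with the diagonal set to zero.
For $\Sigma_0,\Sigma_1\in\calS$ write $\mu_j,H_j$ for their values, and define the metric
\[
D(\Sigma_0,\Sigma_1)=\big(\kappa\norm{\mu_1-\mu_0}_2^2+\norm{H_1-H_0}_F^2\big)^{1/2}.
\]
Let $\eta\in(0,1/4]$ be a small absolute constant, fixed in Section~\ref{sec:s-transfer}.
If $\sqrt\kappa\norm{\mu_1-\mu_0}_2\ge\eta D(\Sigma_0,\Sigma_1)$, set
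\begin{equation}\label{eq:linear-test}
T=\frac1N\sum_{\ell}\ip{\mu_1-\mu_0}{Y^{(\ell)}},\qquad t_j=\ip{\mu_1-\mu_0}{\mu_j}.
\end{equation}
Otherwise set
\begin{equation}\label{eq:quadratic-test}
T=\frac1N\sum_{\ell}(Y^{(\ell)}-\mu_0)^\top(H_1-H_0)(Y^{(\ell)}-\mu_0),\qquad t_j=\ip{H_1-H_0}{H_j}.
\end{equation}
The winner of the test is the $\Sigma_j$ whose $t_j$ is nearer to $T$, with ties going to $\Sigma_0$.
As in \citet{CC}, the bits are centered before they are multiplied.

\subsection{The transferred estimator}\label{subsec:estimator}

Let $\widehat\Sigma$ be an estimator in the real-valued experiment, and let $M\ge6$.
Distances and balls in this subsection refer to the Frobenius norm.
For $l\in\mathbb Z$, let
\[
\Theta_l=\big\{\theta\in\calS_a:\ \Prb_\theta\{\norm{\widehat\Sigma-\theta}_F\le2^l\}\ge\tfrac12\big\}
\]
be the set on which $\widehat\Sigma$ has accuracy $2^l$.
Choose a maximal subset $\mathcal A_l\subset\Theta_l$ with mutual distances greater than $2^{l+1}$.
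It is finite because $\calS$ is bounded.
Call two points of $\mathcal A_l$ \emph{rivals} if their distance lies in $[M2^l,4M2^l]$.

Run one test on the bits for each pair of rivals.
Let $F_l$ be the union of the closed balls of radius $2^{l+1}$ around those points of $\mathcal A_l$ that beat all their rivals.
The sets $\bar F_j=\bigcap_{l\ge j}F_l$ are compact and nested, so the nonempty ones have a common point.
Let $\widetilde\Sigma$ be such a point, or the identity if all $\bar F_j$ are empty.
The data take finitely many values, so measurability is automatic.

\subsection{General quantized Gaussian vectors}\label{subsec:general}

Let $\calV(L)$ be the class of functions $h:\R\to\R$ whose total variation on every closed interval of length one is at most $L$.
It contains the $L$-Lipschitz functions and the monotone functions with values in an interval of length $L$.
Threshold signs lie in $\calV(2)$, and the uniform quantizer with step $\Delta$ lies in $\calV(1+\Delta)$.
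Our probabilistic setting is
\begin{equation}\label{eq:setting}
g\sim N(0,C),\quad C_{ii}=1,\quad\norm{C}_2\le\kappa,\qquad v_i=h_i(g_i),\quad h_i\in\calV(L),\quad i\le m .
\end{equation}
By the quantile transform, every vector with a Gaussian copula and bounded marginals has this form.

\section{The obstruction: failure of convex concentration}\label{sec:obstruction}

A convex $1$-Lipschitz function of independent bits has bounded variance \citep{Talagrand}.
A bound on $\norm{C}_2$ does not preserve this property.

\begin{proposition}[A weak common factor]\label{prop:obstruction}
For every large even $m$ there is a correlation matrix $C$ with $\norm{C}_2\le3$ such that $g\sim N(0,C)$ has the following properties.
\begin{enumerate}
\item[(a)] Some convex $1$-Lipschitz $F:\R^m\to\R$ satisfies $\Var F(\sign g)\ge c\sqrt m$.
\item[(b)] There are transforms $|h_i|\le1$ and a matrix $A\neq 0$ such that the centered variables $\bar v_i=h_i(g_i)-\E h_i(g_i)$ satisfy $\Var(\bar v^\top A\bar v)\ge cm\norm{A}_F^2$.
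\end{enumerate}
\end{proposition}

The example consists of nearly equal pairs whose small differences share one factor.
The factor hardly changes the spectrum, but it controls how many pairs have different signs.
Part (a) rules out a proof through convex concentration.
Part (b) shows that boundedness of the transforms cannot replace the variation condition once correlations may approach $\pm1$.

\section{Concentration theorems for quantized Gaussian vectors}\label{sec:concentration}

Despite this example, polynomials concentrate as they would for independent coordinates of scale $L\sqrt\kappa$.

\begin{theorem}[Polynomial concentration]\label{thm:poly}
In the setting \eqref{eq:setting}, every polynomial $f:\R^m\to\R$ of degree at most $k$ satisfies, for all $p\ge2$,
\begin{equation}\label{eq:poly}
\norm{f(v)-\E f(v)}_{L^p}\le K_k\sum_{r=1}^k(L^2\kappa)^{r/2}\sum_{\calJ\in\mathcal P_r}p^{|\calJ|/2}\norm{\E\nabla^rf(v)}_{\calJ},
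\end{equation}
where $K_k$ depends only on $k$.
\end{theorem}

Taking $k=2$ and applying Markov's inequality at the best $p$ gives the form used for estimation.

\begin{corollary}[Hanson--Wright inequality]\label{cor:hw}
In the setting \eqref{eq:setting}, suppose $\E v=0$, and let $f(v)=v^\top Av+\ip{u}{v}$ with $A$ symmetric.
There is an absolute constant $c>0$ such that, for all $t>0$,
\[
\Prb\{|f(v)-\E f(v)|\ge t\}\le2\exp\Big(-c\min\Big\{\frac{t^2}{L^2\kappa\norm{u}_2^2+L^4\kappa^2\norm{A}_F^2},\ \frac{t}{L^2\kappa\norm{A}_2}\Big\}\Big).
\]
\end{corollary}

The same method handles functions that are not polynomials of low degree.

\begin{theorem}[Bounded differences]\label{thm:mcdiarmid}
In the setting \eqref{eq:setting}, let $|F(x)-F(x')|\le\sum_id_i|x_i-x_i'|$ for all $x,x'\in\R^m$.
Then, with an absolute constant $K$,
\[
\norm{F(v)-\E F(v)}_{L^p}\le KL\sqrt{\kappa p}\,\Big(\sum_id_i^2\Big)^{1/2},\qquad p\ge2.
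\]
\end{theorem}

A function on $\{\pm1\}^m$ with coordinate differences at most $2d_i$ has an extension of this kind.
For functions of the bits, the largest eigenvalue therefore replaces the condition number in the bound of \citet{ZV}.

\begin{remark}[The powers of $\kappa$ are optimal]
Let $\kappa$ be an integer, let $g$ repeat each coordinate of a standard Gaussian vector $\kappa$ times, and let $h_i(x)=x$.
Let $f$ be a polynomial $f_0$ of the block averages.
The partition norms of $\E\nabla^rf$ are $\kappa^{-r/2}$ times those of $\E\nabla^rf_0$.
Thus \eqref{eq:poly} becomes the Gaussian bound for $f_0$, which is two-sided \citep[Theorem~1.3]{AW}.
\end{remark}

\begin{remark}[Independent snapshots]\label{rem:stack}
Stacking $N$ independent copies of $g$ does not change $\kappa$.
Corollary~\ref{cor:hw} therefore holds for the average of $N$ copies of $f(v)$, with the exponent multiplied by $N$.
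For the spectral polynomials of \citet{CC}, with aperture $d$, coverage coefficient $\varphi$ and weights at most one, the deviation at level $e^{-t}$ is $O(\kappa\sqrt\varphi\,\{\sqrt{t/N}+t/N\})$.
Their boundedness term $dt/N$ does not appear.
\end{remark}

The main ingredient of Theorem~\ref{thm:poly} says that fixing one Gaussian coordinate has a small effect on all cumulants of $v$.
For a formal power series $P=\sum_{r\ge0}\ip{P_r}{\xi^{\otimes r}}$ in $\xi=(\xi_1,\ldots,\xi_m)$, with symmetric tensors $P_r$, put
\[
[P]_k=\sum_{r=0}^k\kappa^{-r/2}\norm{P_r}_F .
\]
Expectations, derivatives and integrals of series are taken coefficient by coefficient, so no question of convergence in $\xi$ arises.

\begin{proposition}[Conditioning on one coordinate]\label{prop:condition}
In the setting \eqref{eq:setting}, let $L=1$, let $C$ be nonsingular, and let the $h_i$ be smooth with bounded derivatives.
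Put $Z=\E e^{\ip{\xi}{v}}$ and $Z_{i,y}=\E[e^{\ip{\xi}{v}}\mid g_i=y]$.
Then, for all $k\ge0$, $i\le m$ and $y\in\R$,
\[
[Z_{i,y}/Z]_k\le K_k(1+|y|)^k ,
\]
where $K_k$ depends only on $k$.
\end{proposition}

\section{Transfer of estimators and one-bit lower bounds}\label{sec:transfer}

\subsection{Upper bounds for arbitrary estimators}

Corollary~\ref{cor:hw} gives the tests of Section~\ref{subsec:tests} an error exponent that is quadratic in the distance, however large that distance is.
A variance bound would give this only at bounded distances.

\begin{proposition}[Tests between balls]\label{prop:tests}
There is $c_0>0$ with the following property.
Let $\Sigma_0,\Sigma_1\in\calS$ and $\Delta=\norm{\Sigma_1-\Sigma_0}_F>0$.
If $j\in\{0,1\}$, $\Sigma\in\calS$ and $\norm{\Sigma-\Sigma_j}_F\le c_0\Delta/\sqrt\kappa$, then
\[
\Prb_\Sigma\{\Sigma_j\text{ loses the test}\}\le2\exp(-c_0N\Delta^2/\kappa^2).
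\]
\end{proposition}

\begin{corollary}[Bits retain a fixed share of the divergence]\label{cor:kl}
Let $\Sigma_0,\Sigma_1\in\calS$, and let $P_j$ be the law of one bit vector under $\Sigma_j$.
Then $\KL(P_0\|P_1)\ge c_0\norm{\Sigma_1-\Sigma_0}_F^2/\kappa^2$.
If also $\Sigma_0,\Sigma_1\succeq aI$, then
\[
2c_0(a/\kappa)^2\,\KL\big(N(0,\Sigma_0)\|N(0,\Sigma_1)\big)\le\KL(P_0\|P_1)\le\KL\big(N(0,\Sigma_0)\|N(0,\Sigma_1)\big).
\]
\end{corollary}

\begin{theorem}[Transfer theorem]\label{thm:transfer}
There is a constant $K$, depending only on $\eps,\tau_{\min},\tau_{\max}$, such that the following holds.
Let $m,n\ge1$, let $\widehat\Sigma$ be any possibly randomized estimator in the real-valued experiment, and let $N\ge K(\kappa/a)^2n$.
The one-bit estimator $\widetilde\Sigma$ of Section~\ref{subsec:estimator}, with $M=\max\{6,2\sqrt\kappa/c_0\}$, satisfies
\begin{equation}\label{eq:transfer}
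\Prb_\Sigma\{\norm{\widetilde\Sigma-\Sigma}_F>K\sqrt\kappa\,t\}\le11\,\Prb_\Sigma\{\norm{\widehat\Sigma-\Sigma}_F>t\}
\end{equation}
for every $\Sigma\in\calS_a$ and every $t>0$.
\end{theorem}

Integrating \eqref{eq:transfer} compares the risks at each parameter, and hence on every class.

\begin{corollary}[Minimax risk over an arbitrary class]
Let $\sigma=0$ and let $\Theta$ be any subset of $\calS_a$.
Write $\mathfrak R^{\rm real}_n$ and $\mathfrak R^{\rm bit}_N$ for the minimax mean squared Frobenius errors over $\Theta$.
If $N\ge K(\kappa/a)^2n$, then
\[
\mathfrak R^{\rm real}_N\le\mathfrak R^{\rm bit}_N\le11K^2\kappa\,\mathfrak R^{\rm real}_n .
\]
\end{corollary}

The first inequality holds because the bits are functions of the samples.
The rate itself need not be known.
Letting $t\downarrow0$ in \eqref{eq:transfer} also transfers exact identification within a finite family.

\subsection{Lower bounds intrinsic to the one-bit channel}

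\citet{CC} leave open whether quantization causes further losses outside their regime.
The next result gives three such losses, one for each main restriction in Theorem~\ref{thm:transfer}.

\begin{proposition}[Limits of transfer]\label{prop:limits}
Let $\lambda=1$, $\sigma=0$, $\eps=1/2$ and $[\tau_{\min},\tau_{\max}]=[1/2,1]$.
Fix any $N,K\ge1$.
In each case below there are a dimension $m$ and an estimator $\widehat\Sigma$ from one real-valued snapshot for which no estimator from $N$ one-bit snapshots satisfies
\[
\Prb_\Sigma\{\norm{\widetilde\Sigma-\Sigma}>Kt\}\le K\,\Prb_\Sigma\{\norm{\widehat\Sigma-\Sigma}>t\}
\]
for all $t>0$ and all $\Sigma$ in the stated class.
\begin{enumerate}
\item[(a)] Frobenius norm, and the Toeplitz matrices in $\calS_{1/2}$ with $\kappa=m$.
\item[(b)] Frobenius norm, and the Toeplitz matrices in $\calS$ with $\kappa=3/2$.
\item[(c)] Operator norm, and $\calS_{1/2}$ with $\kappa=3/2$.
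\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:discussion}

With $\norm{C}_2$ as the only measure of dependence, Gaussian bits inherit the polynomial and bounded-differences inequalities of independent bits, though not the convex one.
On well-conditioned matrices, the constant cost of one bit in Frobenius loss is a property of the channel and does not depend on the model.
Proposition~\ref{prop:limits}(c) shows that operator-norm results need some further assumption on the model or the sample size.

Several questions remain.
The transferred estimator establishes what the bits allow, and we make no claim that it can be computed efficiently.
We do not know the best powers of $\kappa$ and $a$ in Theorem~\ref{thm:transfer}.
Theorem~\ref{thm:poly} does not cover all subgaussian marginals, since their quantile transforms may have jumps of unbounded size.
Finally, Gaussianity enters through both the Brownian representation and the conditioning step, and we do not treat other latent laws.

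\clearpage
{\centering\Large\bfseries Supplementary Material\par}
\medskip
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\paragraph{External results and proof order}
We prove the concentration theorems first, then the transfer theorem, and finally the counterexamples.
Besides textbook stochastic calculus and information inequalities, we use two results.
The first is the theorem of \citet{Latala}, in the form stated by \citet[Theorem~3.1]{AW}.
For a tensor $A$ of order $r$, independent standard Gaussian vectors $G_1,\ldots,G_r$ and $p\ge2$,
\begin{equation}\label{eq:latala}
K_r^{-1}\sum_{\calJ\in\mathcal P_r}p^{|\calJ|/2}\norm{A}_{\calJ}\le\norm{\ip{A}{G_1\otimes\cdots\otimes G_r}}_{L^p}\le K_r\sum_{\calJ\in\mathcal P_r}p^{|\calJ|/2}\norm{A}_{\calJ}.\tag{L}
\end{equation}
The second is the identity of \citet{Plackett}.
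If $\phi_2(\cdot,\cdot;r)$ is the standard bivariate normal density with correlation $r$, then
\begin{equation}\label{eq:plackett}
H(\Sigma)_{ij}=4\int_0^{C_{ij}}\phi_2(\tau_i,\tau_j;r)\,dr,\qquad i\ne j.\tag{P}
\end{equation}

\section{Proof of the concentration theorems}

By scaling we take $L=1$, so that $|h_i(x)-h_i(y)|\le1+|x-y|$.
Convolution with a smooth compactly supported probability density preserves $\calV(1)$ and makes all derivatives of positive order bounded.
As the support shrinks, the convolutions converge to $h_i$ almost everywhere under a common linear growth bound.
All moments in the theorems then converge, so we may assume the $h_i$ are smooth with bounded derivatives.
Replacing $C$ by $(1-\delta)C+\delta I$ preserves $\norm{C}_2\le\kappa$, so by letting $\delta\downarrow0$ we may also assume $C$ is nonsingular.

For $0<s\le1$ define $w_i(s,x)=\E|h_i'(x+\sqrt2\,sG)|$.
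For every bounded interval $I$,
\begin{equation}\label{eq:w}
w_i(s,x)\le K/s,\qquad\int_Iw_i(s,x)\,dx\le1+|I| .
\end{equation}
The first bound follows from $w_i(s,x)\le s^{-1}\int|h_i'(y)|e^{-(y-x)^2/4}dy$ by summing over unit intervals.
The second follows from Fubini's theorem.

\subsection*{Weighted norms on power series}

\begin{lemma}\label{lem:algebra}
The seminorms $[\cdot]_k$ have the following properties.
\begin{enumerate}
\item[(i)] $[PP']_k\le[P]_k[P']_k$.
\item[(ii)] If $P_0=0$, then $[e^P]_k$ and $[(1+P)^{-1}]_k$ are at most $(1+[P]_k)^k$.
\item[(iii)] For $k\ge1$ and any series $U_1,\ldots,U_m$,
\[
\Big[\sum_i\xi_iU_i\Big]_k\le\sqrt{k/\kappa}\,\Big(\sum_i[U_i]_{k-1}^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Symmetrization is an orthogonal projection, and the Frobenius norm is multiplicative on tensor products.
This gives (i).
In (ii), only the powers $P^j$ with $j\le k$ contribute, and (i) applies to each.
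In (iii), the coefficient of order $r$ is the symmetrization of $\sum_ie_i\otimes(U_i)_{r-1}$, where $(e_i)$ is the standard basis.
Its squared norm is at most $\sum_i\norm{(U_i)_{r-1}}_F^2$.
Cauchy--Schwarz over $r=1,\ldots,k$ finishes the proof.
\end{proof}

\subsection*{Conditioning on one coordinate}

Integrating against the normal density shows that Proposition~\ref{prop:condition} at order $k$ implies
\begin{equation}\label{eq:insert}
\Big[\frac{\E\{u(g_i)e^{\ip{\xi}{v}}\}}{\E e^{\ip{\xi}{v}}}\Big]_k\le K_k\,\E|u(\sqrt2\,G)|
\end{equation}
for every measurable $u$ of polynomial growth.
Indeed, $(1+|y|)^ke^{-y^2/2}\le K_ke^{-y^2/4}$.

\begin{proof}[Proof of Proposition~\ref{prop:condition}]
We use induction on $k$, simultaneously for all $m,\kappa,C$ and transforms.
The case $k=0$ holds because both series have constant term one.
Let $k\ge1$ and fix $i$.
We will use
\begin{equation}\label{eq:row}
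\sum_jC_{ij}^2=(C^2)_{ii}\le\kappa C_{ii}=\kappa .
\end{equation}

For $j\ne i$ write $g_j=C_{ij}g_i+s_jz_j$ with $s_j=(1-C_{ij}^2)^{1/2}$.
The Gaussian vector $z$ is independent of $g_i$ and has a nonsingular correlation matrix $C'$.
Call $j\ne i$ \emph{near} if $C_{ij}^2>1/2$, and \emph{far} otherwise.
The covariance of $(s_jz_j)_{j\neq i}$ is at most $\kappa I$, so the far block of $C'$ has norm at most $2\kappa$.
By \eqref{eq:row} there are at most $2\kappa$ near indices, so the near block has trace at most $2\kappa$.
The norm of a positive semidefinite matrix is at most the sum of the norms of its two diagonal blocks.
Hence $\norm{C'}_2\le4\kappa$.

Put $\mathcal X_y=\exp\sum_{j\ne i}\xi_jh_j(C_{ij}y+s_jz_j)$, so that $Z_{i,y}=e^{\xi_ih_i(y)}\E\mathcal X_y$.
Differentiating the logarithm in $y$ and integrating back gives $\log Z_{i,y}-\log Z_{i,0}=\sum_j\xi_jU_j$, where $U_i=h_i(y)-h_i(0)$ and
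\[
U_j=\int_0^yC_{ij}\,\frac{\E\{h_j'(C_{ij}y'+s_jz_j)\mathcal X_{y'}\}}{\E\mathcal X_{y'}}\,dy',\qquad j\ne i.
\]
The maps $h_j(C_{ij}y'+s_j\,\cdot)$ belong to $\calV(1)$.
We may therefore apply \eqref{eq:insert} at order $k-1$ to $z$, with $4\kappa$ in place of $\kappa$.
This replacement changes the seminorm by a factor at most $2^{k-1}$, and so
\[
[U_j]_{k-1}\le K_k\Big|\int_0^{C_{ij}y}w_j(s_j,x)\,dx\Big| .
\]
For far $j$, the first bound in \eqref{eq:w} makes this at most $K_k|C_{ij}||y|$.
For near $j$, the second bound makes it at most $K_k(1+|y|)$.
Also $|U_i|\le1+|y|$.
Thus $[U_j]_{k-1}\le K_k|C_{ij}|(1+|y|)$ for every $j$.
Lemma~\ref{lem:algebra}(iii) and \eqref{eq:row} give
\[
[\log Z_{i,y}-\log Z_{i,0}]_k\le K_k(1+|y|).
\]

By Lemma~\ref{lem:algebra}(ii), $[Z_{i,y}/Z_{i,0}]_k\le K_k(1+|y|)^k$.
Averaging over $y\sim N(0,1)$ gives $[Z/Z_{i,0}]_k\le K_k$.
This series has constant term one, so Lemma~\ref{lem:algebra}(ii) also gives $[Z_{i,0}/Z]_k\le K_k$.
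Lemma~\ref{lem:algebra}(i) completes the induction.
\end{proof}

\subsection*{The drift and its cost}

Fix $p\ge2$.
Call $\rho:\R^m\to(0,1]$ \emph{admissible at level $p$} if it is smooth with bounded derivatives, $\inf\rho>0$, and $\E\rho(g)\ge e^{-p}$.
Let $(x(t))_{0\le t\le1}$ be a Brownian motion with covariance $C$ and filtration $(\calF_t)$, and take $g=x(1)$.
Define
\[
\frac{d\Q}{d\Prb}=\frac{\rho(g)}{\E\rho(g)}\le e^p,\qquad\rho_t(x)=\E\rho(x+\sqrt{1-t}\,g),\qquad\gamma(t)=\nabla\log\rho_t(x(t)).
\]
By Girsanov's theorem,
\[
x(t)=B(t)+\int_0^tb(s)\,ds,\qquad b=C\gamma,
\]
where $B$ is a $\Q$-Brownian motion with covariance $C$.
The drift $b$ is adapted and bounded.

Let $\calE=\int_0^1\gamma^\top C\gamma\,dt$ and $\mathcal I=\int_0^1\ip{\gamma}{dB}$.
It\^o's formula gives $\mathcal I+\calE/2=\log(d\Q/d\Prb)\le p$.
Since $\EQ e^{-\mathcal I/2-\calE/8}=1$, it follows that $\EQ e^{\calE/8}\le e^{p/2}$.
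As $C^2\preceq\kappa C$, the total energy $\calE'=\sum_i\int_0^1b_i^2\,dt$ is at most $\kappa\calE$.
Therefore
\begin{equation}\label{eq:energy}
\EQ(\calE')^q\le K_q(\kappa p)^q,\qquad q\ge1 .
\end{equation}

A large drift can hold one coordinate near a jump of $h_i$ for a long time.
To limit its effect we damp each coordinate by the energy it has received:
\[
\alpha_i(t)=\exp\Big(-\int_0^tb_i(s)^2\,ds\Big),\qquad d\alpha_i=-\alpha_ib_i^2\,dt .
\]
The cost of coordinate $i$ is
\[
W_i=\int_0^1\alpha_i|b_i|\,w_i(\sqrt{1-t},x_i(t))\,dt+\int_0^1\alpha_ib_i^2\,\big(1+|x_i(1)-x_i(t)|\big)\,dt .
\]

\begin{lemma}[Cost of the drift]\label{lem:cost}
For every $q\ge1$, $\EQ\norm{W}_2^{2q}\le K_q(\kappa p)^q$.
\end{lemma}

\begin{proof}
We will find nonnegative processes $A_i$, not necessarily adapted, such that
\begin{equation}\label{eq:A}
W_i^2\le K_q\int_0^1b_i(s)^2A_i(s)\,ds,\qquad\EQ[A_i(s)^{2q}\mid\calF_s]\le K_q .
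\end{equation}
This suffices.
Indeed, H\"older's inequality for the measure $b_i(s)^2ds$ on pairs $(i,s)$ gives
\[
\norm{W}_2^{2q}\le K_q(\calE')^{q-1/2}\Big(\sum_i\int_0^1b_i^2A_i^{2q}\,ds\Big)^{1/2}.
\]
Since $b$ is adapted, the last sum has expectation at most $K_q\EQ\calE'$.
Cauchy--Schwarz and \eqref{eq:energy} then prove the lemma.
We establish \eqref{eq:A} for each of the two integrals in $W_i$, and drop the index $i$.

\parhead{The second integral}
The measure $\alpha b^2dt$ has mass at most one, and $|x(1)-x(t)|\le|B(1)-B(t)|+(\int_0^1b^2)^{1/2}$.
By Cauchy--Schwarz, the square of the second integral is at most
\[
K\int_0^1b(s)^2\big(1+|B(1)-B(s)|^2\big)\,ds,
\]
which has the form \eqref{eq:A}.

\parhead{The first integral}
Put $\omega_t=\alpha(t)w(\sqrt{1-t},x(t))$ and $u_t=\sqrt{1-t}\,w(\sqrt{1-t},x(t))$.
By \eqref{eq:w}, $u_t\le K$.
Fix $s<t<1$, and let $\Lambda=\exp(-\int_s^tb\,dB-\frac12\int_s^tb^2)$.
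Then
\[
\alpha(t)^2\Lambda^{-1}\le\exp\Big(\int_s^tb\,dB-\frac12\int_s^tb^2\Big),
\]
so $\EQ[\alpha(t)^2\Lambda^{-1}\mid\calF_s]\le1$.
Under the measure $\Lambda\,d\Q$, the increment $x(t)-x(s)$ is $N(0,t-s)$ and independent of $\calF_s$.
Adding Gaussian variances in the definition of $w$ and using \eqref{eq:w}, we get
\[
\EQ[\Lambda u_t^2\mid\calF_s]\le K\EQ[\Lambda u_t\mid\calF_s]=K\sqrt{1-t}\;w\Big(\sqrt{1-t+\tfrac{t-s}2},\,x(s)\Big)\le K\Big(\frac{1-t}{1-s}\Big)^{1/2}.
\]
Cauchy--Schwarz now gives $\EQ[\alpha(t)u_t\mid\calF_s]\le K\{(1-t)/(1-s)\}^{1/4}$.
Since $\alpha(t)u_t=\sqrt{1-t}\,\omega_t$ is bounded, we obtain, with $\beta=1/(16q)$,
\[
\big(\EQ[\omega_t^{4q}\mid\calF_s]\big)^{1/(2q)}\le\frac{K_q}{1-t}\Big(\frac{1-t}{1-s}\Big)^{2\beta}.
\]
Define
\[
A(s)=\int_s^1\omega_t^2\Big(\frac{1-s}{1-t}\Big)^{\beta}dt .
\]
By Minkowski's inequality, its conditional $L^{2q}$ norm given $\calF_s$ is at most $K_q/\beta$.

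Finally let $\vartheta(s,t)=(1-t)^\beta(1-s)^{-1-\beta}$, so that $\int_0^t\vartheta(s,t)\,ds\le1/\beta$.
The arithmetic--geometric mean inequality and $\omega_s^2\le K/(1-s)$ give
\begin{align*}
\Big(\int_0^1|b|\,\omega\,dt\Big)^2
&\le\iint_{s<t}\Big(b(t)^2\vartheta(s,t)+\frac{b(s)^2\omega_s^2\omega_t^2}{\vartheta(s,t)}\Big)ds\,dt\\
&\le\int_0^1b(s)^2\big(\beta^{-1}+KA(s)\big)\,ds .
\end{align*}
This has the form \eqref{eq:A} as well.
\end{proof}

\subsection*{Displacement of the cumulants}

The next identity expresses all moments under $\Prb$ through moments under $\Q$ and one small random correction.

\begin{lemma}[Cumulant correction]\label{lem:identity}
There is a random power series $R$ with $R_0=0$ such that
\begin{equation}\label{eq:identity}
\E e^{\ip{\xi}{v}}=\EQ e^{\ip{\xi}{v}-R(\xi)},\qquad\norm{R_r}_F\le K_r\kappa^{(r-1)/2}\norm{W}_2\quad(r\ge1).
\end{equation}
\end{lemma}

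\begin{proof}
For deterministic $t\in[0,1]$, $x\in\R^m$ and $\alpha\in[0,1]^m$, put $y=x+\sqrt{1-t}\,g$ and $\mathcal X=\exp\sum_j\xi_j\alpha_jh_j(y_j)$.
Define
\[
Z(t,x,\alpha)=\E\mathcal X,\qquad S_i=\frac{\E\{h_i'(y_i)\mathcal X\}}{\E\mathcal X},\qquad T_i=\frac{\E\{h_i(y_i)\mathcal X\}}{\E\mathcal X}.
\]
Then $\partial_{x_i}Z=\xi_i\alpha_iS_iZ$, $\partial_{\alpha_i}Z=\xi_iT_iZ$, and $\partial_tZ+\frac12\sum_{i,j}C_{ij}\partial_{x_i}\partial_{x_j}Z=0$.
The maps $\alpha_jh_j(x_j+\sqrt{1-t}\,\cdot)$ belong to $\calV(1)$, so for $t<1$ and every $k$, \eqref{eq:insert} gives
\begin{equation}\label{eq:ST}
[S_i]_k\le K_kw_i(\sqrt{1-t},x_i),\qquad[T_i-h_i(x_i)]_k\le K_k .
\end{equation}

Now evaluate these series at $(t,x(t),\alpha(t))$.
Under $\Q$, It\^o's formula reads
\[
dZ=\ip{\nabla_xZ}{dB}+Z\sum_i\xi_i\alpha_i(b_iS_i-b_i^2T_i)\,dt .
\]
Hence every coefficient of
\[
Z(t,x(t),\alpha(t))\,\exp\Big(-\sum_i\xi_i\int_0^t\alpha_i(b_iS_i-b_i^2T_i)\,ds\Big)
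\]
is a local martingale.
It is a true martingale, because $b$ is bounded and the coefficient is dominated by a polynomial in $\sup_t\norm{x(t)}_2$.
At $t=0$ the series equals $\E e^{\ip{\xi}{v}}$.
At $t=1$ we have $Z=\exp\sum_i\xi_i\alpha_i(1)v_i$ and $\alpha_i(1)=1-\int_0^1\alpha_ib_i^2dt$.
This proves the identity in \eqref{eq:identity} with
\[
R=\sum_i\xi_iU_i,\qquad U_i=\int_0^1\alpha_ib_iS_i\,dt+\int_0^1\alpha_ib_i^2(v_i-T_i)\,dt .
\]
Since $|v_i-h_i(x_i(t))|\le1+|x_i(1)-x_i(t)|$, \eqref{eq:ST} gives $[U_i]_{r-1}\le K_rW_i$.
Lemma~\ref{lem:algebra}(iii) then gives $[R]_r\le K_r\kappa^{-1/2}\norm{W}_2$, which implies the bound on $R_r$.
\end{proof}

\subsection*{Final assembly}

\begin{lemma}[From changes of measure to moments]\label{lem:moments}
Let $U\in L^2$ be a function of $g$, and let $\calM_u\le(u/p)^{k/2}\calM_p$ for $u\ge p\ge2$.
Suppose that $|\EQ U-\E U|\le\calM_p$ for every $p\ge2$ and every $\rho$ admissible at level $p$.
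Then $\norm{U-\E U}_{L^p}\le K_k\calM_p$ for all $p\ge2$.
\end{lemma}

\begin{proof}
Suppose the event $\{U-\E U>\calM_u\}$ had probability greater than $e^{-u}$.
Its indicator would be an $L^2$ limit of functions admissible at level $u$.
The mean of $U-\E U$ on the event would then be at most $\calM_u$, which is impossible.
The lower tail is the same.
Hence $\Prb\{|U-\E U|>s^{k/2}\calM_p\}\le2e^{-sp}$ for $s\ge1$, and integrating this tail proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Write $\calM_p$ for the double sum in \eqref{eq:poly}, with $L=1$.
We use induction on $k$; constants are the trivial case $k=0$.

Fix $\rho$ admissible at level $p$.
Apply to \eqref{eq:identity} the linear functional $P\mapsto(P(\nabla)f)(0)$, which involves only coefficients of order at most $k$.
By Taylor's formula it sends $e^{\ip{\xi}{v}}P(\xi)$ to $(P(\nabla)f)(v)$.
Expanding $e^{-R}$ gives the exact formula
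\[
\E f(v)-\EQ f(v)=\sum_{j=1}^k\frac{(-1)^j}{j!}\sum_{\substack{r_1,\ldots,r_j\ge1\\ r=r_1+\cdots+r_j\le k}}\EQ\ip{\nabla^rf(v)}{R_{r_1}\otimes\cdots\otimes R_{r_j}} .
\]
Consider one term, and let $\calJ$ be the partition into consecutive blocks of sizes $r_1,\ldots,r_j$.
By Lemma~\ref{lem:identity}, the inner product is at most $K_k\kappa^{(r-j)/2}\norm{W}_2^j\norm{\nabla^rf(v)}_{\calJ}$ in absolute value.
Since $d\Q/d\Prb\le e^p$, every random variable $U$ satisfies $\norm{U}_{L^2(\Q)}\le\norm{U}_{L^p(\Q)}\le e\norm{U}_{L^p(\Prb)}$.
Cauchy--Schwarz and Lemma~\ref{lem:cost} therefore bound the term by
\[
K_k\kappa^{r/2}p^{|\calJ|/2}\,\big\lVert\norm{\nabla^rf(v)}_{\calJ}\big\rVert_{L^p}.
\]
Let $G_1,\ldots,G_k$ be independent standard Gaussian vectors, independent of $v$.
The lower bound in \eqref{eq:latala}, applied conditionally on $v$, yields
\begin{equation}\label{eq:sobolev}
|\EQ f(v)-\E f(v)|\le K_k\sum_{r=1}^k\kappa^{r/2}\norm{\ip{\nabla^rf(v)}{G_1\otimes\cdots\otimes G_r}}_{L^p}.
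\end{equation}

Given $G_1,\ldots,G_r$, the last inner product is a polynomial in $v$ of degree at most $k-r<k$.
Apply the induction hypothesis to it, add its mean, and convert the partition norms by the lower bound in \eqref{eq:latala}.
After integrating over $G_1,\ldots,G_r$ we get
\[
\norm{\ip{\nabla^rf(v)}{G_1\otimes\cdots\otimes G_r}}_{L^p}\le K_k\sum_{s=0}^{k-r}\kappa^{s/2}\norm{\ip{\E\nabla^{r+s}f(v)}{G_1\otimes\cdots\otimes G_{r+s}}}_{L^p}.
\]
By the upper bound in \eqref{eq:latala}, the right side of \eqref{eq:sobolev} is thus at most $K_k\calM_p$.
Lemma~\ref{lem:moments} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcdiarmid}]
After mollification, $F$ is smooth with bounded derivatives and $|\partial_iF|\le d_i$.
For deterministic arguments put $y=x+\sqrt{1-t}\,g$ and
\[
\Psi(t,x,\alpha,\zeta)=\E F\big((\alpha_ih_i(y_i)+\zeta_i)_{i\le m}\big).
\]
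Evaluate $\Psi$ along $(t,x(t),\alpha(t),\zeta(t))$, where $\zeta_i(t)=\int_0^t\alpha_ib_i^2h_i(x_i(s))\,ds$.
This process starts at $\E F(v)$.
Its drift under $\Q$ is
\[
\sum_i\alpha_ib_i\,\E\{h_i'(y_i)\partial_iF\}-\sum_i\alpha_ib_i^2\,\E\{(h_i(y_i)-h_i(x_i))\partial_iF\},
\]
where the expectations are taken with the current arguments frozen.
The first expectation is at most $\sqrt2\,d_iw_i(\sqrt{1-t},x_i)$ in absolute value, and the second is at most $2d_i$.
So the integrated drift is at most $2\sum_id_iW_i$ in absolute value.
At $t=1$,
\[
|v_i-\alpha_i(1)v_i-\zeta_i(1)|=\Big|\int_0^1\alpha_ib_i^2\{v_i-h_i(x_i(t))\}\,dt\Big|\le W_i,
\]
so the final value is within $\sum_id_iW_i$ of $F(v)$.
By Lemma~\ref{lem:cost},
\[
|\EQ F(v)-\E F(v)|\le3\,\EQ\sum_id_iW_i\le K\sqrt{\kappa p}\,\Big(\sum_id_i^2\Big)^{1/2}.
\]
Apply Lemma~\ref{lem:moments} with $k=1$.
\end{proof}

\section{Proof of the transfer theorem}\label{sec:s-transfer}

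\subsection{Stability of the link}

\begin{lemma}\label{lem:link}
For $\Sigma,\Sigma'\in\calS$,
\[
\norm{\Sigma-\Sigma'}_F\lesssim D(\Sigma,\Sigma')\lesssim\sqrt\kappa\,\norm{\Sigma-\Sigma'}_F .
\]
Moreover $\norm{H(\Sigma)}_2\le K\kappa$ with $K$ absolute.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:poly} with $k=1$ and $p=2$ bounds the norm of the bit covariance matrix by $K\kappa$.
Its diagonal entries are at most one, which gives the last claim.
For $\lambda=0$ we have $\mu=0$, and the first claim is immediate from \eqref{eq:plackett}.

Let $\lambda=1$.
The off-diagonal entries of both $H(\Sigma)$ and $\Sigma$ have the form $\int_0^{C_{ij}}\psi(r,\tau_i,\tau_j)\,dr$.
Here $\psi=4\phi_2$ in the first case and $\psi=1/(\tau_i\tau_j)$ in the second.
Each $\psi$ is smooth and positive on the compact range of its arguments.
Changing $\tau$ to $\tau'$ with $C$ fixed changes entry $(i,j)$ by at most $K|C_{ij}|(|\tau_i-\tau_i'|+|\tau_j-\tau_j'|)$.
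By \eqref{eq:row}, this change has Frobenius norm at most $K\sqrt\kappa\norm{\tau-\tau'}_2$.
Then changing $C$ to $C'$ causes a change of Frobenius norm comparable to $\norm{C-C'}_F$.
Consequently the three quantities
\[
\norm{H(\Sigma)-H(\Sigma')}_F,\qquad\norm{C-C'}_F,\qquad\norm{(\Sigma-\Sigma')_{\rm off}}_F
\]
become comparable once $\sqrt\kappa\norm{\tau-\tau'}_2$ is added to each.
Finally $|\mu_i-\mu_i'|\asymp|\tau_i-\tau_i'|\asymp|\Sigma_{ii}-\Sigma_{ii}'|$.
Thus
\[
D(\Sigma,\Sigma')\asymp\sqrt\kappa\norm{(\Sigma-\Sigma')_{\rm diag}}_F+\norm{(\Sigma-\Sigma')_{\rm off}}_F,
\]
where the subscripts denote the diagonal and off-diagonal parts.
\end{proof}

\subsection{Error exponents}

\begin{proof}[Proof of Proposition~\ref{prop:tests}]
Write $D=D(\Sigma_0,\Sigma_1)$, $\mu=\mu(\Sigma)$ and $H=H(\Sigma)$.
By Lemma~\ref{lem:link}, $D\gtrsim\Delta$, and $D(\Sigma,\Sigma_j)\le\eta^2D$ once $c_0$ is small enough.
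It suffices to bound the error probability by $2\exp(-cND^2/\kappa^2)$.
We apply Corollary~\ref{cor:hw} to the stacked vectors $Y^{(\ell)}-\mu$, as in Remark~\ref{rem:stack}.

\parhead{The linear test}
In \eqref{eq:linear-test} put $u=\mu_1-\mu_0$, so that $t_1-t_0=\norm{u}_2^2\ge\eta^2D^2/\kappa$.
We have $\norm{\mu-\mu_j}_2\le\eta^2D/\sqrt\kappa\le\eta\norm{u}_2$, and hence $|\E T-t_j|\le\norm{u}_2^2/4$.
If $\Sigma_j$ loses, then $|T-\E T|\ge\norm{u}_2^2/4$.
This has probability at most $2\exp(-cN\norm{u}_2^2/\kappa)\le2\exp(-c\eta^2ND^2/\kappa^2)$.

\parhead{The quadratic test}
In \eqref{eq:quadratic-test} put $A=H_1-H_0$.
Then
\[
D^2/2\le\norm{A}_F^2=t_1-t_0\le D^2,\qquad\norm{A}_2\le K\kappa,\qquad\sqrt\kappa\norm{\mu-\mu_0}_2\le2\eta D .
\]
Since $A$ has zero diagonal, $\E T=\ip{A}{H}+(\mu-\mu_0)^\top A(\mu-\mu_0)$.
Hence $|\E T-t_j|\le(1+4K)\eta^2D^2$, and we fix $\eta$ so that this is at most $D^2/8$.
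If $\Sigma_j$ loses, then $|T-\E T|\ge D^2/8$.

Up to a constant, $T$ is the average of $N$ copies of $v^\top Av+\ip{u}{v}$, with $v=Y-\mu$ and $u=2A(\mu-\mu_0)$.
Here $\norm{u}_2^2\lesssim\kappa D^2$.
At $t=D^2/8$, both entries of the minimum in Corollary~\ref{cor:hw} are therefore at least $cD^2/\kappa^2$.
\end{proof}

For $\Gamma_0,\Gamma_1\succeq aI$, the sum of the two Gaussian divergences equals $\frac12\operatorname{tr}\{\Gamma_0^{-1}(\Gamma_1-\Gamma_0)\Gamma_1^{-1}(\Gamma_1-\Gamma_0)\}$.
Therefore
\begin{equation}\label{eq:gauss-kl}
\KL\big(N(0,\Gamma_0)\|N(0,\Gamma_1)\big)\le\norm{\Gamma_1-\Gamma_0}_F^2/(2a^2).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:kl}]
Let $\mathfrak a=\sum_y\sqrt{P_0(y)P_1(y)}$.
Split the affinity of $N$ snapshots according to the outcome of the test, and apply Cauchy--Schwarz to each part.
Proposition~\ref{prop:tests} gives $\mathfrak a^N\le2\sqrt2\exp\{-c_0N\Delta^2/(2\kappa^2)\}$.
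Letting $N\to\infty$ and using Jensen's inequality, we get $\KL(P_0\|P_1)\ge-2\log\mathfrak a\ge c_0\Delta^2/\kappa^2$.
The remaining claims follow from \eqref{eq:gauss-kl} and data processing.
\end{proof}

\subsection{Counting rivals}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We first record a deterministic fact.
Two points of $F_l$ cannot be at a distance in $[(M+4)2^l,(4M-4)2^l]$.
Otherwise the centers of their balls would be rivals, and one of them would have lost.
Since $M\ge6$, these intervals for $l\ge j$ cover $[(M+4)2^j,\infty)$.
Thus
\begin{equation}\label{eq:diameter}
\operatorname{diam}\bar F_j\le(M+4)2^j .
\end{equation}

Fix $\Sigma\in\calS_a$ and $t>0$, and put $\delta=\Prb_\Sigma\{\norm{\widehat\Sigma-\Sigma}_F>t\}$.
We may assume $\delta<1/(4e)$, since otherwise $11\delta\ge1$.
Choose $j$ with $2^{j-1}<t\le2^j$.
For every $l\ge j$ we have $\Sigma\in\Theta_l$.
By maximality there is $\theta_l\in\mathcal A_l$ with $\norm{\theta_l-\Sigma}_F\le2^{l+1}$.

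If every $\theta_l$ with $l\ge j$ beats all its rivals, then $\Sigma\in\bar F_j$.
In that case $\widetilde\Sigma\in\bar F_j$ as well, and \eqref{eq:diameter} gives
\[
\norm{\widetilde\Sigma-\Sigma}_F\le2(M+4)t\le K\sqrt\kappa\,t .
\]
It remains to bound the probability that some $\theta_l$ loses.

Let $\theta\in\mathcal A_l$ be a rival of $\theta_l$.
Then $4\cdot2^l\le\norm{\theta-\Sigma}_F\le5M2^l$.
The events $E_\theta=\{\norm{\widehat\Sigma-\theta}_F\le2^l\}$ for different rivals are disjoint, and each is contained in $\{\norm{\widehat\Sigma-\Sigma}_F>t\}$.
Put $x_l=25nM^24^l/a^2$.
By \eqref{eq:gauss-kl}, the divergence of the real-valued experiment at $\theta$ from that at $\Sigma$ is at most $x_l/2$.
Data processing gives
\[
\frac{x_l}2\ge\Prb_\theta(E_\theta)\log\frac1{\Prb_\Sigma(E_\theta)}-\log2 .
\]
Since $\Prb_\theta(E_\theta)\ge1/2$, it follows that $\Prb_\Sigma(E_\theta)\ge e^{-x_l}/4$.
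Hence $\theta_l$ has at most $4\delta e^{x_l}$ rivals.
In particular it has none when $x_l\le1$.

Because $M\ge2\sqrt\kappa/c_0$, we have $\norm{\Sigma-\theta_l}_F\le c_0M2^l/\sqrt\kappa$, so Proposition~\ref{prop:tests} applies to every test of $\theta_l$.
If $N\ge50\kappa^2n/(c_0a^2)$, each such test is lost with probability at most $2\exp(-c_0NM^24^l/\kappa^2)\le2e^{-2x_l}$.
As $x_{l+1}=4x_l$, the probability of any loss is at most
\[
\sum_{l:\,x_l>1}8\delta e^{-x_l}\le8\delta\sum_{i\ge0}e^{-4^i}\le4\delta .\qedhere
\]
\end{proof}

\section{Proof of the one-bit lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
In (a) and (b), $\widehat\Sigma$ takes one of two values $\Sigma_0,\Sigma_1$.
For small $t$, the asserted comparison would give a one-bit test whose error probabilities are at most $K$ times those of $\widehat\Sigma$.

(a) Let $\Sigma_j=4^j(I+\one\one^\top)/2$ for $j=0,1$.
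Then $X_i=2^j(z_0+z_i)/\sqrt2$ with independent standard normal $z_0,\ldots,z_m$.
The empirical variance of the coordinates of one snapshot identifies $j$ with error tending to zero as $m\to\infty$.
The bits are $\sign(z_i+z_0-2^{1/2-j})$, so they depend on $j$ only through the scalar $z_0-2^{1/2-j}$.
The divergence between the two one-bit experiments is therefore at most $N/4$.
The two error probabilities of any test then sum to at least $e^{-N/4}/2$, for every $m$.

(b) Let $m=3$, $\Sigma_0=I$ and $\Sigma_1=(3I-\one\one^\top)/2$.
The event $X_1+X_2+X_3=0$ separates them without error.
Every bit pattern has positive probability under $\Sigma_0$, so no one-bit test is free of error.

(c) Take unit variances and $2\times2$ diagonal blocks with correlations $r_0,r_1,\ldots,r_J$.
By \eqref{eq:plackett}, the bit covariance $\chi(r)$ of a block is strictly increasing in its correlation $r$.
The law of one bit pair is affine in $\chi(r)$, so the law of $N$ pairs is a polynomial in $\chi(r)$ of degree at most $N$.

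Put $t=1/(10K)$.
Any $N+2$ points of $[0,t]$ support a nonzero signed measure that annihilates $1,\chi,\ldots,\chi^N$.
Normalizing its positive and negative parts gives distinct probability measures $\nu_0,\nu_1$ with the same first $N$ moments of $\chi$.
Under hypothesis $j\in\{0,1\}$, let $r_0=j/2$ and draw $r_1,\ldots,r_J$ independently from $\nu_j$.

The bits of blocks $1,\ldots,J$ have the same law under both hypotheses and are independent of block $0$.
The two laws for block $0$ have full support.
Hence the errors of any one-bit test sum to at least a positive number that does not depend on $J$.

In one real-valued snapshot, the sum of the two coordinates of a block $i\ge1$ has characteristic function $\int e^{-(1+r)s^2}\nu_j(dr)$, which determines $\nu_j$.
By the law of large numbers, some test $\hat\jmath$ has error tending to zero as $J\to\infty$.
Let $\widehat\Sigma$ have correlation $\hat\jmath/2$ in block $0$ and agree with the identity elsewhere.
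Then $\norm{\widehat\Sigma-\Sigma}_2\le t$ whenever $\hat\jmath=j$.
Averaging the asserted comparison over $r_1,\ldots,r_J$ would give $\norm{\widetilde\Sigma-\Sigma}_2\le1/10$ with probability tending to one.
This would identify $j$ from the bits, a contradiction.
\end{proof}

\section{Proof of the convex-concentration obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Let $m=2J$, $\delta=J^{-1/2}$ and $s=(1-\delta^2)^{1/2}$.
With independent standard normal $z_0,\ldots,z_J$, put
\[
g_i=z_i,\qquad g_{J+i}=sz_i+\delta z_0,\qquad 1\le i\le J .
\]
The covariance is the sum of a matrix with $2\times2$ blocks of norm at most $2$ and a rank-one matrix of norm $\delta^2J=1$.
Hence $\norm{C}_2\le3$.

(a) The function $F(x)=\{\frac12\sum_{i\le J}(x_i-x_{J+i})^2\}^{1/2}$ is the norm of an orthogonal projection, so it is convex and $1$-Lipschitz.
We have $F(\sign g)^2=2S$, where $S$ counts the pairs with different signs.
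Given $z_0$, the count $S$ is binomial with $J$ trials and success probability $\Prb\{0<G<\delta|z_0|/s\mid z_0\}$.
Thus $S/\sqrt J\to|z_0|/\sqrt{2\pi}$ in probability.
So $J^{-1/4}F(\sign g)$ has a nonconstant limit.
Fatou's lemma, applied to the squared difference of two independent copies, bounds its variance away from zero.

(b) Let $h_i(x)=\cos(sx/\delta)$ and $h_{J+i}(x)=\cos(x/\delta)$ for $i\le J$.
Their means tend to zero as $J\to\infty$, and
\[
\E[h_i(g_i)h_{J+i}(g_{J+i})\mid z_0]=\tfrac12\big(1+e^{-2s^2/\delta^2}\big)\cos z_0 .
\]
The conditional mean of $\sum_{i\le J}\bar v_i\bar v_{J+i}$ given $z_0$ is therefore $J\{\frac12\cos z_0+o(1)\}$, uniformly in $z_0$.
The variance of this form is at least $cJ^2$, while its symmetric matrix has $\norm{A}_F^2=J/2$.
\end{proof}

\end{document}
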